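\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\del{\delta}
\def\gam{\gamma}
\def\lam{\lambda}
\def\1{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}
\title[Sharp Thresholds and Pivotal Points]{On Sharp Thresholds and Pivotal Points in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bradonji\'c and Perkins that a vertex-monotone property of a Poisson random geometric graph or hypergraph has a sharp threshold unless it has small witnesses or small boosters. The proof uses no Fourier analysis, hypercontractivity or discretization, and it identifies the booster as the set of pivotal points.
\end{abstract}

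\maketitle

\section{Introduction}

A monotone property of a random structure has a \emph{sharp threshold} if its probability climbs from $o(1)$ to $1-o(1)$ while the density grows by a factor $1+o(1)$. In the random graph $G(n,p)$, connectivity behaves this way and containing a triangle does not. The second property is local: planting three edges decides it.

Friedgut \cite{Fri} proved that for graph properties, locality is the only obstruction to sharpness. In an appendix to that paper, Bourgain treated all monotone properties of the $p$-biased cube. He showed that a coarse threshold forces a \emph{booster}, a set of bounded size whose presence raises the probability of the property by a constant. Hatami \cite{Hat}, Liu and Meng \cite{LM}, and Filmus and Minzer \cite{FM} strengthened this to structure theorems. Every proof of Bourgain's theorem that we know takes an orthogonal expansion of the property, truncates it to low degree, and controls the truncation with a moment inequality. The original argument, presented in \cite{Bal} and \cite[Chapter 10]{OD}, uses a square-function inequality. The shortest route we know uses the global hypercontractivity of Keevash, Lifshitz, Long and Minzer \cite{KLLM}; see also \cite[Section 3.2]{FM}.

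In a \emph{random geometric graph} \cite{Pen}, random points of $[0,1]^d$ are joined when they are close. Bradonji\'c and Perkins \cite{BP} proved a sharp threshold criterion for the Poisson version of this model and applied it to a geometric model of random $k$-SAT. Their proof approximates the Poisson process by a random subset of a fine grid and then invokes Bourgain's theorem.

We prove their criterion directly. Call a point \emph{pivotal} if deleting it destroys the property. When the threshold is coarse, a variance bound shows that the set of pivotal points is often nonempty and small. Color the points at random with $m$ colors. The same variance bound shows that deleting the non-pivotal points of one color destroys the property with probability $O(1/m^2)$, after a suitable averaging over the density. So typically the pivotal set stays pivotal whichever color is deleted. By the Loomis--Whitney inequality, a rare event seldom survives all $m$ deletions. Hence the pivotal set is likely to be pivotal in a fresh sample as well, which makes it a booster.

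Several ingredients have precedents. The variance we bound is that of the hitting time of the property, which is studied in \cite{AS,Ald}. Bounding it by the Efron--Stein inequality, with each squared delay expanded as a sum over times, is a step in OpenAI's proof of the satisfiability conjecture, as presented by Gamarnik \cite{Gam}. Claim~\ref{moments} below is a time-averaged relative of Margulis's lower bound on the probability that a pivotal element exists \cite{Mar}. The count in \eqref{count} resembles the encoding arguments of \cite{FKNP,PP}. We have not seen Claim~\ref{onecolor}, or its combination with the Loomis--Whitney inequality, elsewhere.

The paper is arranged as follows:
\begin{enumerate}
\item Section~\ref{sec:models} defines the model and states the four textbook facts that we use.
\item Section~\ref{sec:results} states the criterion of \cite{BP} and a version for arbitrary Poisson processes with explicit constants.
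\item Section~\ref{sec:proofs} proves both.
\end{enumerate}

\section{Models and Notation}
\label{sec:models}

Let $S$ be a Poisson process of intensity $n\mu$ on $[0,1]^d$ whose points carry independent uniform labels from $\{1,\dots,L\}$; the unlabeled model is the case $L=1$. For a finite set $U$ of labeled points, $G_U$ is the $k$-uniform hypergraph on $U$ whose edges are the $k$-sets that fit in a ball of radius $r$. We write $G_d(n,\mu,r)$ for $G_S$. The norm is arbitrary, and $d,k,L,r$ may depend on $n$.

A measurable property $A$ is \emph{vertex-monotone} if $G_U\in A$ and $U\subseteq U'$ imply $G_{U'}\in A$. As usual, we exclude the trivial properties whose probability is identically $0$ or identically $1$. Then $\Pr[G_S\in A]$ increases continuously from $0$ to $1$ with $\mu$. The threshold is \emph{sharp} if there is a $\mu^*(n)$ such that, for each fixed $\eta>0$, this probability is $o(1)$ when $\mu<(1-\eta)\mu^*$ and $1-o(1)$ when $\mu>(1+\eta)\mu^*$. Conditioning on the presence of a finite set $T$ has its usual (Palm) meaning:
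\[ \Pr[G_S\in A\mid T\subseteq S]=\Pr[G_{S\cup T}\in A]. \]

The geometry will play no role, so we also work in a general setting. Let $\lam$ be a finite non-atomic measure on a Borel space $X$, and let $\cA$ be a measurable family of finite subsets of $X$ that is closed under adding points. Let $Z_s$ denote a Poisson process with intensity measure $s\lam$, and put $P(s)=\Pr[Z_s\in\cA]$. A finite set $T$ is an \emph{$\eps$-booster at $s$} if
\[ \Pr[Z_s\cup T\in\cA]\ge P(s)+\eps. \]
The \emph{pivotal set} of a finite set $U$ is
\[ \Pi(U)=\{x\in U:\ U\in\cA,\ U\setminus\{x\}\notin\cA\}. \]
By monotonicity,
\begin{equation}\label{nested}
V\subseteq U \text{ and } V\in\cA \quad\Longrightarrow\quad \Pi(U)\subseteq\Pi(V)\subseteq V.
\end{equation}

We use the following facts. The first three are in \cite[Chapters 4, 18 and 19]{LP}, and the last is in \cite{LW,Fin}. Here $Z$ is any Poisson process with a finite non-atomic intensity measure $\rho$.

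\smallskip
\noindent\emph{Mecke formula.} For measurable $h\ge0$ and $j\ge1$,
\[ \E\sum_{T\subseteq Z,\ |T|=j}h(T,Z\setminus T)=\frac1{j!}\int\E\, h(\{x_1,\dots,x_j\},Z)\,d\rho^j(x). \]

\noindent\emph{Poincar\'e (Efron--Stein) inequality.} For bounded measurable $F$,
\[ \var F(Z)\le\E\sum_{x\in Z}\bigl(F(Z)-F(Z\setminus\{x\})\bigr)^2. \]

\noindent\emph{Margulis--Russo formula.} We have $\E|\Pi(Z_s)|=sP'(s)$. In particular, for $b>0$,
\begin{equation}\label{russo}
\int_0^b\E|\Pi(Z_s)|\,ds\le b.
\end{equation}

\noindent\emph{Loomis--Whitney inequality.} If $Y_1,\dots,Y_m$ are independent random elements, $m\ge 2$, and each event $E_i$ is determined by $(Y_j)_{j\ne i}$, then
\[ \Pr[E_1\cap\dots\cap E_m]\le\prod_{i=1}^m\Pr[E_i]^{1/(m-1)}. \]

\section{Sharp Thresholds and Boosters}
\label{sec:results}

The following is the main theorem of Bradonji\'c and Perkins \cite[Theorem 1]{BP}.

\begin{theorem}\label{main}
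Suppose that a vertex-monotone property $A$ has no sharp threshold in $G_d(n,\mu,r)$. Then there are constants $\eps,\del,K>0$ such that, for infinitely many $n$, some intensity $\mu$ satisfies $\alpha:=\Pr[G_S\in A]\in(\del,1-\del)$ and at least one of the following:
\begin{enumerate}
\item With probability at least $\eps$, some $H\subseteq S$ has $|H|\le K$ and $G_H\in A$.
\item Some point set $T$ has $|T|\le K$, $G_T\notin A$, and
\[ \Pr[G_S\in A\mid T\subseteq S]\ge\alpha+\eps. \]
\end{enumerate}
\end{theorem}

Both alternatives come from one statement: somewhere in a wide threshold window, the process itself contains a small booster with constant probability.

\begin{theorem}\label{general}
Let $\del,\gam\in(0,1/2]$, and put $m=\lceil1200\,\del^{-2}\gam^{-4}\rceil$ and $\eps=2^{-m^3}$. If $P(1-\gam)\ge\del$ and $P(1+\gam)\le1-\del$, then there is an $s\in[1-\gam,1+\gam]$ such that, with probability at least $1/m$, the set $Z_s$ contains an $\eps$-booster at $s$ of size at most $m$.
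\end{theorem}

Bourgain's theorem has better constants, and it applies at every density where the derivative is bounded. We do not recover these two features, and Theorem~\ref{main} involves neither.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

Choose $\mu^*(n)$ so that $A$ has probability $1/2$ there. Since $\mu^*$ is not a sharp threshold, there are $\eta,\del_0\in(0,1/2)$ such that, for infinitely many $n$, the probability of $A$ stays in $[\del_0,1-\del_0]$ on one of the intervals $[(1-\eta)\mu^*,\mu^*]$ and $[\mu^*,(1+\eta)\mu^*]$. If $\mu_0$ is the midpoint of that interval and $\gam=\eta/3$, then the interval contains $[(1-\gam)\mu_0,(1+\gam)\mu_0]$.

Apply Theorem~\ref{general}, with parameters $\del_0$ and $\gam$, to $\cA=\{U:G_U\in A\}$ and the uniform measure $\lam$ of total mass $n\mu_0$ on $[0,1]^d\times\{1,\dots,L\}$. The resulting $m$ and $\eps$ do not depend on $n$. Take $\mu=s\mu_0$, $K=m$ and $\del=\del_0/2$, so that $\alpha\in(\del,1-\del)$. If some $\eps$-booster $T$ at $s$ of size at most $m$ has $G_T\notin A$, then alternative (2) holds. Otherwise every such booster has $G_T\in A$, and alternative (1) holds because $1/m\ge\eps$. \qed

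\subsection{Proof of Theorem \ref{general}}

Put $b=1+\gam\le3/2$ and $t=1/m$. Note that $t\le\gam$, $b/(1-t)\le2$ and $(1-t)^m\ge1/4$.

Let $S$ now be a copy of $Z_b$. Independently give each point a uniform arrival time in $[0,b]$ and a uniform color in $\{1,\dots,m\}$. The color classes $R^1,\dots,R^m$ are independent Poisson processes. For $W\subseteq S$, let $W_s$ be the set of points of $W$ that have arrived by time $s$. Thus $S_s$ is a copy of $Z_s$, and we write $\Pi_s=\Pi(S_s)$. The time at which $W$ enters $\cA$, clipped to $[1,b]$, is
\[ \tau(W)=1+\int_1^b\1\{W_s\notin\cA\}\,ds. \]
Write $\tau=\tau(S)$. Deleting points can only delay the entry, and the squared delay is
\begin{equation}\label{delay}
(\tau(W)-\tau)^2=\int_\tau^b2(s-\tau)\,\1\{W_s\notin\cA\}\,ds .
\end{equation}
This suggests the right average over times. Define a measure $\nu$ on pairs consisting of a time $s$ and an outcome by
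\[ \int g\,d\nu=\E\int_\tau^b2(s-\tau)\,g_s\,ds. \]
The weight $2(s-\tau)$ does not depend on the colors. It is at most $2\gam\le1$, so for any events $E_s$,
\begin{equation}\label{dominate}
\nu(E_s)\le\int_1^b\Pr[E_s]\,ds.
\end{equation}
For $s>\tau$, deleting $x$ takes $S_s$ out of $\cA$ exactly when $x\in\Pi_s$. Hence \eqref{delay} gives, for $R=S$ or $R=R^i$,
\begin{equation}\label{energy}
\E\sum_{x\in R}\bigl(\tau(S\setminus\{x\})-\tau\bigr)^2=\int|\Pi_s\cap R|\,d\nu.
\end{equation}

We first show that the pivotal set is usually small and often nonempty.

\begin{claim}\label{moments}
We have $\int|\Pi_s|^2\,d\nu\le5$ and $\nu(\Pi_s\ne\emptyset)\ge60t$.
\end{claim}

\begin{proof}
Given the set $S_s$, the arrival times of its points are independent and uniform in $[0,s]$. For $u\le s$, the event $S_u\in\cA$ requires every point of $\Pi_s$ to arrive by time $u$, by \eqref{nested}. So for $s\in[1,b]$,
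\[ \E[(s-\tau)_+\mid S_s]=\int_1^s\Pr[S_u\in\cA\mid S_s]\,du\le\int_0^s(u/s)^{|\Pi_s|}\,du=\frac{s}{|\Pi_s|+1}. \]
With \eqref{russo}, this gives $\int|\Pi_s|^2\,d\nu\le2b\int_1^b\E|\Pi_s|\,ds\le2b^2\le5$.

By hypothesis, $\tau$ takes each of the values $1$ and $1+\gam$ with probability at least $\del$. The Poincar\'e inequality and \eqref{energy} give
\[ \int|\Pi_s|\,d\nu\ge\var\tau\ge\del\gam^2/2. \]
By Cauchy--Schwarz, $\nu(\Pi_s\ne\emptyset)\ge(\del\gam^2/2)^2/5\ge60t$.
\end{proof}

The next claim is the key step. Up to second order in $t$, deleting a color destroys the property only when it deletes a pivotal point.

\begin{claim}\label{onecolor}
Let $R=R^i$ and $B=S\setminus R$. Then $\nu(B_s\notin\cA,\ \Pi_s\cap R=\emptyset)\le11t^2$.
\end{claim}

\begin{proof}
Let $\Delta=\tau(B)-\tau$ and $N=|\Pi_s\cap R|$. Apply the Poincar\'e inequality to the process $R$, conditionally on $B$. By \eqref{delay} and \eqref{energy},
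\begin{equation}\label{upper}
\nu(B_s\notin\cA)=\E\Delta^2\le\int N\,d\nu+\E\bigl[\E[\Delta\mid B]^2\bigr].
\end{equation}

We show that the last term is at most $8t^2$. We have $\E[\Delta\mid B]=\int_1^bJ_s\,ds$, where $J_s=\Pr[S_s\in\cA,\,B_s\notin\cA\mid B]$ is a function of $B_s$. Condition on $B_s$, and let $f(v)$ be the probability that adding an independent copy of $Z_v$ to $B_s$ gives a set in $\cA$. For $u\ge s$, the sets $B_u$ and $S_u$ arise from $B_s$ by adding copies of $Z_v$ and $Z_{v+tu}$ respectively, where $v=(1-t)(u-s)$. Thus $\E[J_u\mid B_s]=f(v+tu)-f(v)$. Since $f$ is nondecreasing with values in $[0,1]$, the following integral telescopes:
\[ \E\Bigl[\int_s^bJ_u\,du\Bigm|B_s\Bigr]\le\frac1{1-t}\int_0^\infty\bigl(f(v+tb)-f(v)\bigr)\,dv\le\frac{tb}{1-t}\le2t. \]
Using this bound twice,
\[ \E\bigl[\E[\Delta\mid B]^2\bigr]=2\int_1^b\E\Bigl[J_s\int_s^bJ_u\,du\Bigr]ds\le4t\,\E\int_1^bJ_s\,ds\le8t^2. \]

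On the other hand, $\1\{N\ge1\}\ge N-\binom N2$, and each point lies in $R$ independently with probability $t$. So by Claim~\ref{moments},
\begin{equation}\label{lower}
\nu(N\ge1)\ge\int N\,d\nu-t^2\int\binom{|\Pi_s|}{2}\,d\nu\ge\int N\,d\nu-3t^2.
\end{equation}
Since $N\ge1$ implies $B_s\notin\cA$, subtracting \eqref{lower} from \eqref{upper} proves the claim.
\end{proof}

We can now afford a union bound over the colors. Call a set \emph{good} if it lies in $\cA$ and has at most $m^2$ pivotal points. Let $V_s^i=S_s\setminus(R^i\setminus\Pi_s)$ be the result of deleting the non-pivotal points of color $i$. Say that $S_s$ is \emph{robust} if $|\Pi_s|\le m$ and $V_s^1,\dots,V_s^m$ are all good.

\begin{claim}\label{robust}
We have $\nu(S_s\text{ is not robust})\le53t$.
\end{claim}

\begin{proof}
Fix $i$, and let $R$ and $B$ be as in Claim~\ref{onecolor}. As $B_s$ is a copy of $Z_{(1-t)s}$, Markov's inequality, \eqref{dominate} and \eqref{russo} give
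\[ \nu\bigl(|\Pi(B_s)|>m^2\bigr)\le t^2b/(1-t)\le2t^2. \]
Now fix $s$ and everything except the colors, and suppose that $|\Pi_s|\le m$. The event $\Pi_s\cap R=\emptyset$ has probability at least $1/4$. It is independent of $V_s^i$, which depends only on the colors of the non-pivotal points. When it occurs, $V_s^i=B_s$. Therefore
\[ \nu(|\Pi_s|\le m,\ V_s^i\text{ is not good})\le4\,\nu(\Pi_s\cap R=\emptyset,\ B_s\text{ is not good})\le4(11+2)t^2. \]
Sum over the $m$ colors, and add $\nu(|\Pi_s|>m)\le5t^2\le t$ from Claim~\ref{moments}.
\end{proof}

Finally, the pivotal set of a robust configuration is usually empty or a booster.

\begin{claim}\label{boost}
Fix $s\in[1,b]$ and put $s'=(1-t)s$. The probability that $S_s$ is robust, while $\Pi_s$ is nonempty and is not an $\eps$-booster at $s'$, is at most $t$.
\end{claim}

\begin{proof}
For a nonempty finite set $T$, let $\cE_T$ be the family of finite sets $U$, disjoint from $T$, such that $U\cup T$ is good and $T\subseteq\Pi(U\cup T)$. Put $q(T)=\Pr[Z_{s'}\in\cE_T]$. Every $U\in\cE_T$ has $U\notin\cA$ and $U\cup T\in\cA$, so $T$ is a $q(T)$-booster at $s'$.

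Let $\sigma_s=\sum_{j=1}^m(s\lam)^j/j!$, viewed as a measure on sets of between $1$ and $m$ points, and note that $\sigma_s\le4\sigma_{s'}$. By the Mecke formula,
\begin{equation}\label{count}
\int q\,d\sigma_{s'}=\E\,\#\{T\subseteq Z_{s'}:\ 1\le|T|\le m,\ Z_{s'}\setminus T\in\cE_T\}\le2^{m^2},
\end{equation}
because any such $T$ is a subset of $\Pi(Z_{s'})$, and $Z_{s'}$ is good if such a $T$ exists.

Suppose that the event in the claim occurs, and let $T=\Pi_s$. Then $1\le|T|\le m$ and $q(T)<\eps$. For each $i$, the set $V_s^i$ is good, and $T\subseteq\Pi(V_s^i)$ by \eqref{nested}. Hence $(S_s\setminus T)\setminus R^i=V_s^i\setminus T$ lies in $\cE_T$ for every $i$. By the Mecke formula for the colored process, the expected number of sets $T\subseteq S_s$ with these properties is
\[ \int_{q(T)<\eps}\Pr\bigl[S_s\setminus R^i\in\cE_T\text{ for all }i\bigr]\,d\sigma_s(T). \]
For fixed $T$, the $i$th event here has probability $q(T)$ and is determined by the color classes other than $R^i$. By the Loomis--Whitney inequality and \eqref{count}, the integral is at most
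\[ \int_{q<\eps}q^{1+1/(m-1)}\,d\sigma_s\le\eps^{1/(m-1)}\cdot4\cdot2^{m^2}\le2^{2-m}\le t. \qedhere \]
\end{proof}

To finish, let $E_s$ be the event that $\Pi_s$ has size at most $m$ and is an $\eps$-booster at $(1-t)s$. Claims \ref{moments}, \ref{robust} and \ref{boost}, together with \eqref{dominate}, give
\[ \int_1^b\Pr[E_s]\,ds\ge\nu(E_s)\ge60t-53t-t=6t. \]
So $\Pr[E_s]\ge6t$ for some $s\in[1,b]$. The event $E_s$ does not depend on the colors, and given $E_s$, the set $\Pi_s$ avoids $R^1$ with probability at least $1/4$. Thus with probability at least $t$, the set $S_s\setminus R^1$ contains an $\eps$-booster at $(1-t)s$ of size at most $m$. This set is a copy of $Z_{(1-t)s}$, and $(1-t)s\in[1-\gam,1+\gam]$, so the theorem follows. \qed

\medskip
\noindent\emph{Remark.} The application to $k$-SAT in \cite{BP} also uses a bound on the derivative at the chosen intensity, and the proof supplies one. The times $s\in[1,b]$ with $P'((1-t)s)>m$ have Lebesgue measure at most $2t$. Discarding them in the last paragraph replaces $6t$ by $4t$, which still suffices. So the intensity in Theorem~\ref{general} can be chosen with $P'(s)\le m$.

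\end{document}
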